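\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Irreducibility of induced representations]{A short proof of the irreducibility of induced representations of the group $B_0^{\mathbb Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~V.~Kosyak attached {\it induced representations} to the {\it generic orbits} of the group $B_0^{\mathbb Z}$ of finite unitriangular matrices of infinite order, and showed that they are irreducible when the underlying Gaussian measure is ergodic. We give a short proof of this theorem which uses neither the Gauss decomposition nor von Neumann algebras. One substitution in a Banach algebra shows that the generators of the inducing subgroup {\it separate the points} of the homogeneous space, and the uniqueness theorem for the Fourier transform does the rest. The argument applies to every quasi-invariant measure and describes all invariant subspaces.
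\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of {\it induced representations} of locally compact groups is due to G.~W.~Mackey \cite{Mac49,Mac52}. For simply connected nilpotent Lie groups the {\it orbit method} of A.~A.~Kirillov \cite{Kir62} tells which of them are irreducible. A.~V.~Kosyak \cite{Kos12} carried the construction over to the infinite-dimensional group $B_0^{\mathbb Z}$. His main result \cite[Theorem~3.14]{Kos12} says that the representation attached to a {\it generic orbit} and an ergodic Gaussian measure is irreducible, and it lists the generators. The subject is also treated in \cite{Kos14} and \cite[Chapter~7]{Kos18}; we have not seen these two texts, and our comparisons and numbering refer to \cite{Kos12}.

The inducing subgroup acts by multiplication operators, whose generators form an infinite matrix ${\mathbb S}(x)$ depending on a point $x$ of the homogeneous space. The proof in \cite{Kos12} {\it reconstructs} $x$ from ${\mathbb S}(x)$. It takes a Gauss decomposition, inverts the factors, multiplies them in the opposite order, and takes a second Gauss decomposition. This requires two infinite families of minors to be nonzero almost everywhere, the convergence of the series for the inverse matrix, and a passage to the limit in a von Neumann algebra. We observe that no reconstruction is needed. It is enough that the map $x\mapsto{\mathbb S}(x)$ be {\it injective}, and this takes a few lines.

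Section~\ref{s.constr} recalls the Hilbert-Lie group $B_2(a)$ (Subsection~\ref{ss.group}) and the representations (Subsection~\ref{ss.rep}). In Section~\ref{s.irr} we state the theorem, prove the irreducibility (Subsection~\ref{ss.irr}) and compute the generators (Subsection~\ref{ss.gen}). Section~\ref{s.app} contains the one fact about measures that we need. No result of \cite{Kos12} is used in the proofs.

The idea of restricting to the commutative inducing subgroup and then applying ergodicity belongs to Mackey's analysis of semidirect products, and it is also the plan of \cite{Kos12}. An abstract criterion of this kind was given by I.~and D.~Belti\c t\u a \cite[Theorem~2.4]{BB15}. It assumes that the multipliers span a weak$^*$ dense subspace of $L^\infty$, which they check for finite-dimensional spaces by the Fourier transform \cite[Corollary~3.3]{BB15}. For $B_0^{\mathbb Z}$ that assumption is the whole difficulty. Our contribution is to settle it by Lemma~\ref{l.sep}, a form of the classical uniqueness argument for triangular factorizations in which only the trace pairing appears.

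\section{Induced representations attached to generic orbits}
\label{s.constr}

\subsection{The Hilbert-Lie group $B_2(a)$}
\label{ss.group}

All matrices are real and indexed by ${\mathbb Z}$, and $E_{kr}$ are the matrix units. A matrix is {\it finite} if it has finitely many nonzero entries. The group $B_0^{\mathbb Z}$ consists of the matrices $I+v$ with $v$ finite and strictly upper triangular.

Fix positive weights $a=(a_{kr})_{k<r}$ such that $a_{kr}\le Ca_{ks}a_{sr}$ for $k<s<r$, and put
$$
{\mathfrak b}_2(a)=\Big\{v=\sum_{k<r}v_{kr}E_{kr}\ \Big|\ \|v\|^2=\sum_{k<r}a_{kr}v_{kr}^2<\infty\Big\},\qquad B_2(a)=I+{\mathfrak b}_2(a).
$$
Fix also $m\in{\mathbb Z}$ and split the pairs $k<r$ into three sets
$$
\Delta^{(m)}=\{k<r\le m\},\qquad \Delta(m)=\{k\le m<r\},\qquad \Delta_m=\{m<k<r\}.
$$
Let ${\mathfrak h}$ be the ideal of those $z\in{\mathfrak b}_2(a)$ which are supported on $\Delta(m)$; note that ${\mathfrak h}^2=0$. Let $X$ be the set of {\it block-diagonal} elements
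$$
x=\begin{pmatrix}x^{(m)}&0\\0&x_m\end{pmatrix}\in B_2(a),
$$
that is, of those which vanish on $\Delta(m)$. This is the space $X_{m,2}(a)$ of \cite{Kos12}. We give it the metric of the separable Hilbert space $X-I$, so its Borel $\sigma$-algebra is generated by the coordinates $x_{kr}$.

The next lemma is part of the setting and goes back to \cite{Kos88}. We prove it for completeness.

\begin{lem}
\label{l.group}
The space ${\mathfrak b}_2(a)$ is a Banach algebra, and $B_2(a)$ and $X$ are topological groups.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality,
$$
a_{kr}(vw)_{kr}^2\le C\sum_{s>k} a_{ks}v_{ks}^2\,\sum_{s<r}a_{sr}w_{sr}^2,
$$
so $\|vw\|\le\sqrt C\,\|v\|\,\|w\|$. Split the entries of $v\in{\mathfrak b}_2(a)$ as $v=v_0+v_1$, with $v_0$ finite and $\sqrt C\,\|v_1\|<1$. Then $I+v_1$ is inverted by the Neumann series, and $I+v=(I+v_1)(I+w)$ with $w=(I+v_1)^{-1}v_0$. The matrix $w$ is strictly upper triangular with finitely many nonzero columns, hence nilpotent. Thus $I+v$ has an inverse in $B_2(a)$, which is block-diagonal if $v$ is. Inversion is continuous in any Banach algebra.
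\end{proof}

\subsection{The representations $T^{m,y}$}
\label{ss.rep}

Write $k^*=2m+1-k$. The map $k\mapsto k^*$ reverses the order and exchanges the half-lines $k\le m$ and $k>m$. A {\it generic orbit} is the coadjoint orbit of a point
$$
y=\sum_{k\le m}y_kE_{k^*k},\qquad y_k\ne0\ \text{ for all }k\le m,\qquad \sum_{k\le m}y_k^2/a_{kk^*}<\infty .
$$
The last condition says that $y\in{\mathfrak b}_2^*(a)$, so that
$$
\langle y,v\rangle={\rm tr}(vy)=\sum_{k\le m}y_kv_{kk^*}
$$
is a continuous functional on ${\mathfrak b}_2(a)$. It defines the character $I+z\mapsto e^{2\pi i\langle y,z\rangle}$ of the commutative group $I+{\mathfrak h}$, and $X$ is identified with $(I+{\mathfrak h})\backslash B_2(a)$.

Put $X_0=X\cap B_0^{\mathbb Z}$. Let $\mu$ be a Borel probability measure on $X$ which is quasi-invariant under right translations by $X_0$. A Borel set $E\subset X$ is {\it invariant} if $\mu(E\triangle Eu)=0$ for each $u\in X_0$, and $\mu$ is {\it ergodic} if all invariant sets have measure $0$ or $1$.

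Each element of $B_0^{\mathbb Z}$ is uniquely of the form $(I+z)u$ with $z\in{\mathfrak h}$ finite and $u\in X_0$. Since $x(I+z)u=(I+xzx^{-1})\,xu$, the induced representation acts in $L^2(X,\mu)$ by
\begin{equation}
\label{e.T}
\big(T^{m,y}_{(I+z)u}f\big)(x)=e^{2\pi i\langle y,\,xzx^{-1}\rangle}\Big(\frac{d\mu(xu)}{d\mu(x)}\Big)^{1/2}f(xu).
\end{equation}
For $(k,r)\in\Delta(m)$ set
\begin{equation}
\label{e.S}
S_{kr}(x)=\langle y,xE_{kr}x^{-1}\rangle=\sum_{j\le m}(x^{-1})_{rj^*}\,y_j\,x_{jk}=\big(x_m^{-1}yx^{(m)}\big)_{rk}.
\end{equation}
These functions are continuous on $X$ by Lemma~\ref{l.group}, and $T^{m,y}_{I+z}$ is the multiplication by $\exp\big(2\pi i\sum z_{kr}S_{kr}\big)$.

The representations of \cite[Subsection~3.7]{Kos12} are obtained by taking for $\mu$ a Gaussian measure
$$
d\mu_b(x)=\bigotimes_{(k,r)\in\Delta^{(m)}\cup\Delta_m}\sqrt{b_{kr}/\pi}\;e^{-b_{kr}x_{kr}^2}\,dx_{kr},\qquad b_{kr}>0.
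$$
That construction (Step 2b) requires $\mu_b$ to be quasi-invariant and to satisfy $\mu_b(X)=1$. We assume nothing more.

\section{Irreducibility and generators}
\label{s.irr}

\subsection{The irreducibility theorem}
\label{ss.irr}

For $\mu=\mu_b$ the following statement contains \cite[Theorem~3.14]{Kos12}.

\begin{thm}
\label{t.main}
Let $y$ and $\mu$ be as in Subsection~\ref{ss.rep}.

{\rm (a)} The closed invariant subspaces of $T^{m,y}$ are exactly the spaces $L^2(E,\mu)$ with $E\subset X$ invariant. In particular, $T^{m,y}$ is irreducible if and only if $\mu$ is ergodic.

{\rm (b)} Let $\mu=\mu_b$ and $D_{kr}=\partial/\partial x_{kr}-b_{kr}x_{kr}$. The generators $A_{kr}=\frac{d}{dt}T^{m,y}_{I+tE_{kr}}\big|_{t=0}$ are given by
\begin{gather*}
A_{kr}=\sum_{s=-\infty}^{k-1}x_{sk}D_{sr}+D_{kr},\qquad (k,r)\in\Delta^{(m)},\\
A_{kr}=\sum_{s=m+1}^{k-1}x_{sk}D_{sr}+D_{kr},\qquad (k,r)\in\Delta_m,\\
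(2\pi i)^{-1}(A_{kr})_{(k,r)\in\Delta(m)}=\big(x_m^{-1}yx^{(m)}\big)^T .
\end{gather*}
The first two formulas hold, with convergence in $L^2$, on bounded $C^1$ functions of finitely many coordinates with bounded derivatives. The third is an equality of multiplication operators.
\end{thm}

In \cite{Kos12} the summands are printed as $x_{ks}D_{rs}$. The order of indices above is the intended one, as the example $A_{23}=x_{12}D_{13}+D_{23}$ computed there shows.

Part (a) rests on one lemma.

\begin{lem}
\label{l.sep}
The map ${\mathbb S}=(S_{kr}):X\to{\mathbb R}^{\Delta(m)}$ is injective.
\end{lem}

\begin{proof}
Let ${\mathbb S}(x)={\mathbb S}(\tilde x)$. Then
$$
\langle y,xzx^{-1}\rangle=\langle y,\tilde xz\tilde x^{-1}\rangle
$$
for all finite $z\in{\mathfrak h}$, and by continuity for all $z\in{\mathfrak h}$. Take $j,k\le m$ and substitute $z=x^{-1}E_{kj^*}\tilde x\in{\mathfrak h}$. With $w=\tilde xx^{-1}\in X$ we get $\langle y,E_{kj^*}w\rangle=\langle y,wE_{kj^*}\rangle$, that is,
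$$
y_k\,w_{j^*k^*}=y_j\,w_{jk}.
$$
Recall that $w$ is upper triangular. If $j<k$, then $j^*>k^*$, so the left side is zero and $w_{jk}=0$. If $j>k$, the right side is zero and $w_{j^*k^*}=0$. Hence both blocks of $w$ are identity matrices, and $\tilde x=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}{\rm (a)}]
Let $V$ be a closed invariant subspace, $f\in V$ and $g\in V^\perp$. For every finite $z\in{\mathfrak h}$ we have
$$
0=\big(T^{m,y}_{I+z}f,g\big)=\int_X\exp\Big(2\pi i\sum z_{kr}S_{kr}\Big)f\bar g\,d\mu .
$$
The map ${\mathbb S}$ is continuous and injective, so Lemma~\ref{l.four} below gives
\begin{equation}
\label{e.disj}
f\bar g=0\quad\text{a.e.}\qquad(f\in V,\ g\in V^\perp).
\end{equation}
Write $1=f_0+g_0$ with $f_0\in V$ and $g_0\in V^\perp$. By \eqref{e.disj}, $f_0$ and $g_0$ are the indicators of a set $E$ and of its complement. Applying \eqref{e.disj} to the pairs $(f,g_0)$ and $(f_0,g)$, we find $V\subset L^2(E)$ and $V^\perp\subset L^2(X\setminus E)$. Therefore $V=L^2(E)$.

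For any Borel set $E$ the operator \eqref{e.T} maps $L^2(E)$ onto $L^2(Eu^{-1})$. So the subspace $L^2(E)$ is invariant precisely when the set $E$ is.
\end{proof}

\begin{rem}
By the Hahn-Banach theorem and Lemmas~\ref{l.sep} and \ref{l.four}, the operators $T^{m,y}_{I+z}$ span a weak$^*$ dense subspace of $L^\infty(X,\mu)$. Thus the equality of von Neumann algebras in \cite[Lemma~3.15]{Kos12} also follows.
\end{rem}

\begin{rem}
Lemma~\ref{l.sep} depends on the completion $B_2(a)$. It fails for arbitrary block-diagonal unitriangular matrices, even when all sums in \eqref{e.S} are finite. Take $y_k=1$, which is allowed for $a_{kr}=2^{r-k}$. After reversing the order of the columns, ${\mathbb S}(x)^T$ becomes the product of an arbitrary upper and an arbitrary lower unitriangular ${\mathbb N}\times{\mathbb N}$ matrix. For the shift $N=\sum_{n\ge1}E_{n,n+1}$ and $M=N^T$ we have $NM=I$, whence
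$$
(I+N^2)(I+M+M^2)=(I+N+N^2)(I+M^2).
$$
\end{rem}

\subsection{Computation of the generators}
\label{ss.gen}

This subsection plays no part in the proof of irreducibility. We use the Cameron-Martin theorem \cite[Section~2.4]{Bog98} in the following form. Let $\gamma$ be a finite or countable product of the measures $\sqrt{\beta_s/\pi}\,e^{-\beta_sv_s^2}dv_s$. The translate of $\gamma$ by a sequence $h$ is equivalent to $\gamma$ if and only if $\eta=\sum\beta_sh_s^2<\infty$. In that case $\xi=\sum\beta_sh_sv_s$ is centered Gaussian with variance $\eta/2$, and
$$
d\gamma(v+th)/d\gamma(v)=\exp(-2t\xi-t^2\eta).
$$

\begin{proof}[Proof of Theorem~\ref{t.main}{\rm (b)}]
For $(k,r)\in\Delta(m)$ the operator $T^{m,y}_{I+tE_{kr}}$ is the multiplication by $e^{2\pi itS_{kr}}$, so the third formula is \eqref{e.S}.

Let $(k,r)\in\Delta^{(m)}\cup\Delta_m$. Below, $s$ runs over the indices $s\le k$ in the same block as $k$, with $x_{kk}=1$, and ${\mathbb E}$ is the integral against $\mu_b$. The map $x\mapsto x^t=x(I+tE_{kr})$ adds $t$ times column $k$ to column $r$. When the other columns are fixed, this is a translation of column $r$, and by Fubini's theorem the quasi-invariance of $\mu_b$ passes to almost every such fibre. Hence $\eta=\sum_sb_{sr}x_{sk}^2$ is finite a.e., and
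$$
\rho_t:=\frac{d\mu_b(x^t)}{d\mu_b(x)}=e^{-2t\xi-t^2\eta},\qquad \xi=\sum_sb_{sr}x_{sk}x_{sr}.
$$
Since
$$
0<{\mathbb E}\,e^{-\eta}=e^{-b_{kr}}\prod_{s<k}(1+b_{sr}/b_{sk})^{-1/2},
$$
we have ${\mathbb E}\,\eta=b_{kr}+\frac12\sum_{s<k}b_{sr}/b_{sk}<\infty$. So the orthogonal series $\xi$ converges in $L^2$, and $\|\xi\|^2={\mathbb E}\,\eta/2$.

Put $q_t=(\rho_t^{1/2}-1)/t$. Then $q_t\to-\xi$ a.e. as $t\to0$. Integrating over column $r$ first gives ${\mathbb E}\,\rho_t^{1/2}={\mathbb E}\,e^{-t^2\eta/4}$, so
$$
\|q_t\|^2=2t^{-2}\,{\mathbb E}\big(1-e^{-t^2\eta/4}\big)\le{\mathbb E}\,\eta/2=\|\xi\|^2.
$$
Fatou's lemma, applied to $2q_t^2+2\xi^2-(q_t+\xi)^2\ge0$, now shows that $q_t\to-\xi$ in $L^2$. For $f$ as in the theorem we obtain, by dominated convergence,
$$
\frac{T^{m,y}_{I+tE_{kr}}f-f}{t}=q_tf(x^t)+\frac{f(x^t)-f(x)}{t}\ \longrightarrow\ -\xi f+\sum_sx_{sk}\frac{\partial f}{\partial x_{sr}}
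$$
in $L^2$. The limit equals $\sum_sx_{sk}D_{sr}f$, as claimed.
\end{proof}

\section{Appendix. A uniqueness property of measures}
\label{s.app}

The following fact is standard.

\begin{lem}
\label{l.four}
Let $X$ be a complete separable metric space, let $\Lambda$ be a countable set, and let $\Phi=(\Phi_\lambda):X\to{\mathbb R}^\Lambda$ be continuous and injective. If a finite complex Borel measure $\nu$ on $X$ satisfies
$$
\int_X\exp\Big(2\pi i\sum_\lambda z_\lambda\Phi_\lambda\Big)d\nu=0
$$
for all finitely supported $z\in{\mathbb R}^\Lambda$, then $\nu=0$.
\end{lem}

\begin{proof}
The finite-dimensional marginals of the image measure $\Phi_*\nu$ have zero Fourier transform, so they vanish. Cylinder sets generate the Borel $\sigma$-algebra of ${\mathbb R}^\Lambda$, hence $\Phi_*\nu=0$. If $K\subset X$ is compact, then $\Phi(K)$ is compact and $K=\Phi^{-1}(\Phi(K))$, so $\nu(K)=0$. On a complete separable metric space, every Borel set is approximated from within by compact sets with respect to any finite measure \cite[Theorem~17.11]{Kec95}. Applying this to $|\nu|$, we get $\nu=0$.
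\end{proof}

\end{document}
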